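\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage{fullpage}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\UU}{\mathbbm 1}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\PPP}{{\mathcal P}}

\begin{document}

\title[A short proof of an almost sure limit theorem]{A short proof of the Bonanno--Schindler almost sure limit theorem for non-integrable observables}
\author{Claude}
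\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a conservative ergodic map preserves an infinite measure and induces a $\psi$-mixing map on a set $E$, and that an observable, constant outside $E$, has a tail asymptotically proportional to that of the return time to $E$. Under a summability condition on this tail, Bonanno and Schindler \cite{BS2} proved that the Birkhoff sums grow linearly almost everywhere once they are prolonged by the longest excursion and then trimmed. We give a short self-contained proof of all parts of their theorem. It uses no trimmed strong law as an input: a stopping time squares the error probability in a weak law, and the squares are summable. The argument also shows that no rate of $\psi$-mixing is needed.
\end{abstract}

\subjclass[2020]{37A40, 37A25, 60F15, 11K50}
\keywords{Infinite ergodic theory; Birkhoff sums; trimmed sums; $\psi$-mixing; stopping times}

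\maketitle

\section{Introduction}\label{sec:intro}

Consider a $\sigma$-finite measure space $(X,\BB,\mu)$, a conservative and ergodic map $T$ preserving $\mu$, and the \emph{Birkhoff sums}
\[
S_Ng(x):=\sum_{k=0}^{N-1}g(T^kx)
\]
of a measurable function $g\ge0$. Birkhoff's theorem describes their growth when $\mu(X)$ and $\int g\,\mathrm d\mu$ are both finite. When exactly one of the two is infinite, theorems of Aaronson \cite{Aa} rule out an almost sure law $S_Ng\sim d_N$ with positive constants $d_N$, so the sums have to be modified.

If the measure is finite, the usual modification is \emph{trimming}, the deletion of the largest summands. Strong laws of this kind were found by Mori \cite{Mo1,Mo2} for independent variables, by Diamond and Vaaler \cite{DV} for continued fraction digits, and by Aaronson and Nakada \cite{AN} for $\psi$-mixing processes with $\sum_n\psi(n)/n<\infty$. The last result, with its rate assumption, is also the basis of the recent work \cite{CS} on intermittent maps. For exponentially mixing systems see \cite{AL}, and for weak laws see \cite{Sz}.

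If the measure is infinite and $g$ is integrable, Bonanno and Schindler \cite{BS1} obtained a strong law by \emph{adding} summands, as many as the length of the longest excursion from a reference set $E$. In \cite[Theorem 3.1]{BS2} they combined the two modifications to treat observables which are not integrable even on $E$, such as the digits of the backward continued fraction.

The only proof of this theorem that we know is the original one. It applies the Aaronson--Nakada theorem twice, once to the observable and once, through \cite{BS1}, to the return times. The two normalisations are matched by asymptotic inversion of regularly varying functions. The remaining assertions require Aaronson's theorem and an adaptation of arguments from \cite{AN,Mo1} to joint exceedances.

Here we give a proof which uses none of these results. We regard the return time and the observable as the coordinates of one walk in $\R^2$. A second moment estimate bounds the probability $p_t$ that this walk leaves a strip of width of order $\delta t$ around a straight line. We stop the walk when it leaves the strip, discard the last step and start again. A second exit has probability $O(p_t^2)$, and the hypothesis of the theorem makes $p_t^2$ summable over the powers of two. So, apart from a single step, the walk is almost surely asymptotically linear, and the theorem can be read off from this.

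The devices involved are classical. Squaring a probability by stopping and restarting is the idea of the Kahane and Hoffmann-J{\o}rgensen inequalities \cite{Ka,HJ}, which Jain \cite{Ja} used to obtain summable tail probabilities. Passing from a $\psi$-mixing sequence to martingales along arithmetic progressions goes back to Blum, Hanson and Koopmans \cite{BHK}. The principle that only one summand can be large is already central in \cite{Mo1,DV,AN}. Our contribution is the way they are combined, which controls the large and the moderate summands of both sequences at once.

Section \ref{sec:setting} recalls the setting of \cite{BS2}, Section \ref{sec:results} states the theorem, and Section \ref{sec:proof} contains the whole proof.

\section{The setting}\label{sec:setting}

From now on $\mu(X)=\infty$, and $E\in\BB$ satisfies $\mu(E)=1$. We write $\PP$ for the restriction of $\mu$ to $E$ and $\EE$ for the corresponding expectation. Almost every orbit visits $E$ infinitely often. The \emph{first return time} and the \emph{induced map} are
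\[
\varphi_E(x):=\min\{k\ge1: T^kx\in E\},\qquad T_Ex:=T^{\varphi_E(x)}x\qquad(x\in E).
\]
The map $T_E$ preserves $\PP$, and Kac's formula gives $\EE\varphi_E=\mu(X)=\infty$, see \cite[Section 1.5]{Aa}. Put $A_n:=\{\varphi_E=n\}$, $A_{>n}:=\{\varphi_E>n\}$ and $q_n:=\mu(A_{>n})>0$. For real $t>0$ let
\[
w_t:=\EE\min\{\varphi_E,t\},\qquad \alpha(t):=\frac t{w_t},
\]
and let $\alpha(0):=1$. At integers, $w_n=q_0+\dots+q_{n-1}$ is the \emph{wandering rate} of $E$. Since $1/\alpha(t)=\EE\min\{\varphi_E/t,1\}$, both $w_t$ and $\alpha(t)$ are non-decreasing and tend to infinity. Hence both are $o(t)$.

The \emph{longest excursion out of $E$ beginning in the first $N$ steps} is
\begin{equation}\label{def-m}
m(N,E,x):=1+\max\big\{k\ge1:\ T^\ell x,\dots,T^{\ell+k-1}x\notin E\text{ for some }1\le\ell\le N+1\big\},
\end{equation}
where $\max\emptyset=0$. We denote the largest term of the prolonged Birkhoff sum by
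\[
G(N,x):=\max\{g(T^kx): 0\le k<N+m(N,E,x)\}.
\]

\begin{definition}
For a sequence $(Y_i)_{i\ge1}$ of random variables or vectors, let $\FF_j^k$ be the $\sigma$-field generated by the $Y_i$ with $j\le i\le k$, which is trivial if $k<j$. Let $\psi(n)\in[0,\infty]$ be the least constant such that
\[
|\PP(B\cap C)-\PP(B)\PP(C)|\le\psi(n)\,\PP(B)\PP(C)
\]
for all $j\ge1$, $B\in\FF_1^j$ and $C\in\FF_{j+n}^\infty$. The sequence is \emph{$\psi$-mixing} if $\psi(n)\to0$.
\end{definition}

\begin{definition}[\cite{BS2}]
Suppose that $T_EA_n=E$ modulo null sets for every $n$. Let $\PPP_E$ be the finest partition of $E$ into sets which $T_E$ maps onto $E$, so that $\PPP_E$ refines $\{A_n\}$. The set $E$ \emph{induces rapid $\psi$-mixing} if $(\phi_i\circ T_E^{i-1})_{i\ge1}$ is $\psi$-mixing with $\sum_{n\ge1}\psi(n)/n<\infty$ whenever the functions $\phi_i:E\to\R$ are constant on the elements of $\PPP_E$.
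\end{definition}

The following conventions are used throughout.
\begin{itemize}
\item We write $a\wedge b:=\min\{a,b\}$ and $\DD:=\{1,2,4,8,\dots\}$. On $\R^2$, $|\cdot|$ is the maximum norm.
\item The relation $a\sim b$ means that $a/b\to1$. The relation $a\asymp b$ means that $a/b$ lies between two positive constants once all indices are large.
\item The sequence $(w_n)$ is \emph{slowly varying} if $w_{\lfloor an\rfloor}\sim w_n$ for every $a>0$. Monotonicity and $w_{2n}\sim w_n$ then give $w_n^2=o(n)$.
\end{itemize}

\section{The main result}\label{sec:results}

The theorem to be proved reads as follows.

\begin{theorem}[{\cite[Theorem 3.1]{BS2}}]\label{thm:main}
In the setting of Section \ref{sec:setting}, let $E$ induce rapid $\psi$-mixing and let $g:X\to\R_{\ge0}$ be measurable. Suppose that
\begin{itemize}
\item[(i)] $\sum_{n\ge1}n\,\mu(A_{>n})^2/w_n^2<\infty$, and $(w_n)$ is slowly varying;
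\item[(ii)] $\mu(g>n)\sim\kappa\,\mu(A_{>n})$ for some $\kappa>0$;
\item[(iii)] $g$ is constant on each element of $\PPP_E$ and is not integrable on $E$;
\item[(iv)] $g$ takes a constant value $c$ on $X\setminus E$.
\end{itemize}
Then $\mu$-a.e.\ $x\in X$ satisfies
\begin{equation}\label{main1}
\lim_{N\to\infty}\frac{S_{N+m(N,E,x)}g(x)-G(N,x)-c\,m(N,E,x)}N=c+\kappa
\end{equation}
and
\begin{equation}\label{limsups}
\limsup_{N\to\infty}\frac{G(N,x)}N=\limsup_{N\to\infty}\frac{m(N,E,x)}N=\infty.
\end{equation}
Under the further assumption
\begin{equation}\label{cond}
\mu(\{g>N\}\cap\{\varphi_E>M\})\asymp\mu(g>N)\,\mu(\varphi_E>M),
\end{equation}
$\mu$-a.e.\ $x\in X$ also satisfies
\begin{equation}\label{main2}
\lim_{N\to\infty}\frac{S_{N+m(N,E,x)}g(x)-\max\{G(N,x),\,c\,m(N,E,x)\}}N=c+\kappa.
\end{equation}
\end{theorem}

\begin{remark}
The proof gives somewhat more. Rapid $\psi$-mixing and (iii) can be replaced by the assumption that $((\varphi_E,g)\circ T_E^{i-1})_{i\ge1}$ is $\psi$-mixing with $\psi(1)<\infty$, at an arbitrarily slow rate. Condition \eqref{cond} can be replaced by the integrability of $\varphi_E\wedge g$ on $E$.
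\end{remark}

\begin{example}[Backward continued fractions]
The digits of this expansion are the values of $g(x)=1+\lfloor1/(1-x)\rfloor$ along the orbits of $Tx=1/(1-x)\bmod1$, whose invariant density is $1/(x\log2)$. For $E=[1/2,1]$ the hypotheses are checked in \cite[Section 5.1]{BS2}, with $c=2$ and $\kappa=1$. The limits \eqref{main1} and \eqref{main2} are then equal to $3$.
\end{example}

\section{Proof of the main result}\label{sec:proof}

We first fix some notation and prove three lemmas on the induced system. On $E$ put
\[
\varphi_i:=\varphi_E\circ T_E^{i-1},\qquad g_i:=g\circ T_E^{i-1},\qquad V_i:=(\varphi_i,g_i),\qquad v:=(1,\kappa).
\]
The symbols $\FF_j^k$ and $\psi$ will refer to the stationary sequence $(V_i)$. The real function $\varphi_E+g/(1+g)$ is constant on the elements of $\PPP_E$ and generates the same $\sigma$-field as $V_1$. Therefore $\psi(1)<\infty$ and $\psi(n)\to0$.

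To treat the two coordinates together, we let $(Z,\lambda)$ stand for either $(\varphi_E,1)$ or $(g|_E,\kappa)$, and write $Z_i:=Z\circ T_E^{i-1}$. By (ii) and (iv), $\PP(Z>n)\sim\lambda q_n$. As $\sum_nq_n=\infty$, this implies
\begin{equation}\label{mean}
\EE(Z\wedge t)=\int_0^t\PP(Z>u)\,\mathrm du\sim\lambda w_t\qquad(t\to\infty).
\end{equation}

The first lemma is a weak law whose error probabilities are square summable. Its proof uses Kolmogorov's inequality for square integrable martingale differences $\zeta_i$, namely $\PP(\max_{k\le n}|\sum_{i\le k}\zeta_i|>a)\le a^{-2}\sum_{i\le n}\EE\zeta_i^2$.

\begin{lemma}\label{lem:weak}
Fix $\delta>0$, and for $t\in\DD$ set
\[
D^t_k:=\sum_{i=1}^k(V_i-w_tv),\qquad B_t:=\Big\{\max_{k\le\alpha(t)}|D^t_k|>\delta t\Big\}.
\]
Then $\sum_{t\in\DD}\PP(B_t)^2<\infty$.
\end{lemma}

\begin{proof}
Let $\eta_t:=\frac1t\sum_{n=1}^tnq_n/w_n$. By the Cauchy--Schwarz inequality and (i),
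\[
\sum_{t\in\DD}\eta_t^2\le\sum_{t\in\DD}\frac1t\sum_{n=1}^t\frac{n^2q_n^2}{w_n^2}\le2\sum_{n\ge1}\frac{nq_n^2}{w_n^2}<\infty.
\]
So it suffices to show that $\PP(B_t)=O(\eta_t)$, and we may consider one coordinate at a time. The variables $\xi_i:=Z_i\wedge t$ satisfy
\begin{equation}\label{second}
\EE\xi_1^2\le\sum_{n=0}^{t-1}(2n+1)\PP(Z>n)\le C\sum_{n=1}^tnq_n\le C\,t\,w_t\,\eta_t,
\end{equation}
with $C$ independent of $t$.

Fix $d$ with $\lambda\psi(d)<\delta/2$ and put $e_i:=\EE(\xi_i\mid\FF_1^{i-d})$. Applying the definition of $\psi(d)$ to the events $\{\xi_i>u\}$ and integrating in $u$, we get $|e_i-\EE\xi_1|\le\psi(d)\,\EE\xi_1$ a.s. For large $t$, \eqref{mean} therefore gives $|e_i-\lambda w_t|\le\delta w_t/2$ for all $i$, and hence
\[
\sum_{i\le\alpha(t)}|e_i-\lambda w_t|\le\delta t/2\quad\text{a.s.}
\]
Along each residue class modulo $d$, the $\xi_i-e_i$ are martingale differences with variance at most $\EE\xi_1^2$. If $|\sum_{i\le k}(Z_i-\lambda w_t)|>\delta t$ for some $k\le\alpha(t)$, then either $Z_i>t$ for some $i\le\alpha(t)$, or one of these $d$ martingales exceeds $\delta t/(2d)$ in modulus by time $\alpha(t)$. By the inequalities of Markov and Kolmogorov and by \eqref{second}, this has probability at most
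\[
\Big(1+\frac{4d^2}{\delta^2}\Big)\frac{\alpha(t)\,\EE\xi_1^2}{t^2}=O(\eta_t).\qedhere
\]
\end{proof}

Omitting one index turns the weak law into a strong one.

\begin{lemma}\label{lem:one}
For a.e.\ $x\in E$ there are indices $\sigma=\sigma(N,x)\in\N$ such that
\begin{equation}\label{line}
\max_{k\le2\alpha(N)}\Big|\sum_{i\le k,\ i\ne\sigma}V_i(x)-k\,w_Nv\Big|=o(N)\qquad(N\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta>0$. For $t\in\DD$ let $\rho$ be the first $k\le\alpha(t)$ with $|D_k^t|>\delta t$, and let $\rho:=\lfloor\alpha(t)\rfloor+1$ outside $B_t$. For $j\le\alpha(t)$ we have $\{\rho=j\}\in\FF_1^j$ and $T_E^{-j}B_t\in\FF_{j+1}^\infty$. Thus
\[
\PP\Big(\bigcup_{j\le\alpha(t)}\{\rho=j\}\cap T_E^{-j}B_t\Big)\le(1+\psi(1))\,\PP(B_t)^2.
\]
By Lemma \ref{lem:weak} and the Borel--Cantelli lemma, a.e.\ $x$ lies outside this union for all large $t\in\DD$. For such $x$ and $t$, and for $k\le\alpha(t)$, the vector
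\[
\sum_{i\le k,\ i\ne\rho}V_i(x)-k\,w_tv=
\begin{cases}
D_k^t(x)&\text{if }k<\rho,\\
D_{\rho-1}^t(x)+D_{k-\rho}^t(T_E^\rho x)-w_tv&\text{if }k\ge\rho
\end{cases}
\]
has norm at most $2\delta t+w_t|v|$. Since $w_t=o(t)$, letting $\delta\to0$ along a sequence shows that almost surely
\[
\min_{\sigma\in\N}\ \max_{k\le\alpha(t)}\Big|\sum_{i\le k,\ i\ne\sigma}V_i-k\,w_tv\Big|=o(t)\qquad(t\in\DD,\ t\to\infty).
\]
Given $N$, take $t\in\DD$ with $4N\le t<8N$ and a minimising $\sigma$. Slow variation gives $w_t\sim w_N$. So $2\alpha(N)\le\alpha(t)$ for large $N$, and $kw_t=kw_N+o(N)$ uniformly in $k\le2\alpha(N)$.
\end{proof}

The third lemma is needed only for \eqref{limsups}. It combines a form of the Abel--Dini theorem with the usual Borel--Cantelli argument for $\psi$-mixing events.

\begin{lemma}\label{lem:large}
For both choices of $Z$ we have $\limsup_{k\to\infty}\alpha(Z_k)/k=\infty$ a.s.
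\end{lemma}

\begin{proof}
We have $(Z\wedge t)/w_t\le\alpha(Z\wedge t)\le\alpha(Z)$. As $t\to\infty$ the left side tends to $0$ pointwise, while its mean tends to $\lambda>0$ by \eqref{mean}. Dominated convergence thus forces $\EE\alpha(Z)=\infty$. Hence, for each $K\in\N$, the events $C_k:=\{\alpha(Z_k)>Kk\}$ satisfy $\sum_k\PP(C_k)=\infty$.

Take $d$ with $\psi(d)\le1/2$ and a residue class $J$ modulo $d$ on which this series diverges. Since $\PP(C_k\mid\FF_1^{k-d})\ge\PP(C_k)/2$, for every $n$ the probability that no $C_k$ with $k\in J$ and $k\ge n$ occurs is at most $\prod_{k\in J,\,k\ge n}(1-\PP(C_k)/2)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $x\in E$ for which the conclusions of Lemmas \ref{lem:one} and \ref{lem:large} hold. Abbreviate $m=m(N,E,x)$, $G=G(N,x)$ and $L=\lfloor2\alpha(N)\rfloor$. Taking differences of consecutive sums in \eqref{line} and using $w_N=o(N)$, we find
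\begin{equation}\label{small}
\max\{|V_i|: i\le L,\ i\ne\sigma\}=o(N).
\end{equation}
The orbit of $x$ is in $E$ exactly at the times $\tau_k:=\varphi_1+\dots+\varphi_k$, $k\ge0$, and $g(T^{\tau_{k-1}}x)=g_k$. Put
\[
r:=\min\{k:\tau_k>N\},\qquad s:=\min\{k:\tau_k\ge N+m\},\qquad\tau_k':=\sum_{i\le k,\ i\ne\sigma}\varphi_i.
\]
Then $r\le s$, and \eqref{def-m} says that $m=\max_{i\le r}\varphi_i$. Exactly $s$ of the first $N+m$ points of the orbit lie in $E$.

\medskip
\noindent\emph{Proof of \eqref{main1}.} We claim that
\begin{equation}\label{sandwich}
\tau_s'\ge N,\qquad\text{and}\qquad\tau_k'\le N+o(N)\ \text{ uniformly in }k\le(s-1)\wedge L.
\end{equation}
For the first inequality, if $\sigma\le r$ then $\tau_s'\ge\tau_s-m\ge N$, and if $\sigma>r$ then $\tau_s'\ge\tau_r>N$. For the second, if $k<r$ then $\tau_k'\le\tau_k\le N$. If $k\ge r$, then either $m=\varphi_\sigma$ with $\sigma\le r$, or $m=o(N)$ by \eqref{small}. In both cases $\tau_k'\le\tau_k-m+o(N)\le N+o(N)$.

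By \eqref{line}, $\tau_k'=kw_N+o(N)$ uniformly in $k\le L$. In particular $\tau_L'\sim2N$, so \eqref{sandwich} forces $s\le L$ for large $N$. Using \eqref{sandwich} with $k=s-1$ we now obtain
\[
s\,w_N=N+o(N),\qquad\text{and hence}\qquad s=o(N).
\]
Since $G$ differs from $\max_{i\le s}g_i$ by at most $c$, \eqref{small} gives
\begin{equation}\label{maxima}
G=g_\sigma\UU_{\{\sigma\le s\}}+o(N),\qquad m\le\varphi_\sigma\UU_{\{\sigma\le s\}}+o(N).
\end{equation}
By (iv), $S_{N+m}g(x)=\sum_{i\le s}g_i+c(N+m-s)$. The second coordinate of \eqref{line} therefore yields
\begin{align*}
S_{N+m}g(x)-G-cm&=\sum_{i\le s,\ i\ne\sigma}g_i+cN+o(N)\\
&=\kappa\,s\,w_N+cN+o(N)=(\kappa+c)N+o(N).
\end{align*}

\medskip
\noindent\emph{Proof of \eqref{limsups}.} Fix $K\in\N$ and one of the two choices of $Z$. Let $k\to\infty$ through the infinitely many indices with $\alpha(Z_k)>2Kk$, and put $N:=\lfloor Z_k/K\rfloor$. Then $N\to\infty$ and
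\[
Z_k\ge KN,\qquad k\,w_N\le k\,w_{Z_k}<\frac{Z_k}{2K}<\frac{N+1}2.
\]
So for large $k$ we have $k\le L$, and $k=\sigma(N,x)$ by \eqref{small}. It follows that $\tau_{k-1}=\tau_k'=kw_N+o(N)\le N$, which means that $k\le r\le s$. Hence $m\ge\varphi_k$ and $G\ge g_k$. The two choices of $Z$ show that both upper limits in \eqref{limsups} are at least $K$, and $K$ is arbitrary.

\medskip
\noindent\emph{Proof of \eqref{main2}.} By \eqref{cond} and (ii), $\PP(\varphi_E\wedge g>n)=O(q_n^2)$. This is summable by (i), because $w_n^2=o(n)$. So $\varphi_E\wedge g$ is integrable, and by the Borel--Cantelli lemma we may assume that $\varphi_i\wedge g_i=o(i)$ at $x$. As $s\le N$ for large $N$, \eqref{maxima} gives
\[
G\wedge m\le\max_{i\le N}(\varphi_i\wedge g_i)+o(N)=o(N).
\]
The numerators in \eqref{main1} and \eqref{main2} differ by $G\wedge cm$. Since $c\ge0$, this lies between $0$ and $(1+c)(G\wedge m)$, and \eqref{main2} follows.

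\medskip
\noindent\emph{Points outside $E$.} Preimages of null sets under $T$ are null. Thus a.e.\ $x\notin E$ first enters $E$, at some time $h$, in a point $y$ for which the assertions have been proved. For $N\ge h$, \eqref{def-m} gives $m(N,E,x)=\max\{h,m(N-h,E,y)\}$. This equals $m(N-h,E,y)$ for large $N$, because $m(\cdot,E,y)$ is non-decreasing and, by \eqref{limsups}, unbounded. The prolonged sum for $(N,x)$ then consists of $h$ terms equal to $c$ followed by the prolonged sum for $(N-h,y)$. Each numerator in \eqref{main1}, \eqref{limsups} and \eqref{main2} therefore differs by a bounded amount from its value at $(N-h,y)$, and the assertions pass from $y$ to $x$. \qed

\begin{thebibliography}{99}

\bibitem{Aa} J.~Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Mathematical Surveys and Monographs 50, Amer. Math. Soc., 1997.

\bibitem{AN} J.~Aaronson, H.~Nakada, \emph{Trimmed sums for non-negative, mixing stationary processes}, Stochastic Process. Appl. \textbf{104} (2003), 173--192.

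\bibitem{AL} M.~Auer, S.~Liu, \emph{Trimmed strong laws and distributional limits for exponentially mixing systems}, arXiv:2601.08126.

\bibitem{BHK} J.~R.~Blum, D.~L.~Hanson, L.~H.~Koopmans, \emph{On the strong law of large numbers for a class of stochastic processes}, Z. Wahrsch. Verw. Gebiete \textbf{2} (1963), 1--11.

\bibitem{BS1} C.~Bonanno, T.~I.~Schindler, \emph{Almost sure asymptotic behaviour of Birkhoff sums for infinite measure-preserving dynamical systems}, Discrete Contin. Dyn. Syst. \textbf{42} (2022); arXiv:2104.10458.

\bibitem{BS2} C.~Bonanno, T.~I.~Schindler, \emph{Almost sure limit theorems with applications to non-regular continued fraction algorithms}, arXiv:2304.01132.

\bibitem{CS} D.~Coates, T.~I.~Schindler, \emph{Almost sure behaviour of empirical measures for intermittent maps whose return time distribution is $1$-regularly varying}, arXiv:2611.15955.

\bibitem{DV} H.~G.~Diamond, J.~D.~Vaaler, \emph{Estimates for partial sums of continued fraction partial quotients}, Pacific J. Math. \textbf{122} (1986), 73--82.

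\bibitem{HJ} J.~Hoffmann-J{\o}rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. \textbf{52} (1974), 159--186.

\bibitem{Ja} N.~C.~Jain, \emph{Tail probabilities for sums of independent Banach space valued random variables}, Z. Wahrsch. Verw. Gebiete \textbf{33} (1975), 155--166.

\bibitem{Ka} J.-P.~Kahane, \emph{Some Random Series of Functions}, Heath, 1968.

\bibitem{Mo1} T.~Mori, \emph{The strong law of large numbers when extreme terms are excluded from sums}, Z. Wahrsch. Verw. Gebiete \textbf{36} (1976), 189--194.

\bibitem{Mo2} T.~Mori, \emph{Stability for sums of i.i.d.\ random variables when extreme terms are excluded}, Z. Wahrsch. Verw. Gebiete \textbf{40} (1977), 159--167.

\bibitem{Sz} Z.~S.~Szewczak, \emph{Relative stability for strictly stationary sequences}, J. Multivariate Anal. \textbf{78} (2001), 235--251.

\end{thebibliography}

\end{document}
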